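\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{An Elementary Computation of the Bernstein Center \\ of a $p$-adic Unipotent Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Justin Campbell identified the Bernstein center of a $p$-adic unipotent group with the algebra of locally constant functions on its dual. His theorem applies to a wider class of totally disconnected groups, and to representations supported on any locally closed subset of the dual. We give a short proof in the same generality, using only linear algebra and the representation theory of compact groups. Hecke algebras, induced representations, and stalk functors are not needed. The method also shows that for groups which are countable at infinity, among them all $p$-adic unipotent groups, the subset may be arbitrary.
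\end{abstract}

\section{Introduction}

Our purpose is to give a direct proof of the main theorem of \cite{Cam}, recalled below as Theorem \ref{center}. This section collects the definitions and statements. The later sections prove them in the same order, and the appendix contains an example.

The proof rests on one lemma: a linear map into an admissible representation which commutes with a large enough compact open subgroup agrees, on finitely many prescribed vectors, with a map which commutes with the whole group. The lemma supplies both enough irreducible quotients and a basis for the topology on the dual. Each half of the theorem is then a brief calculation inside a product of irreducible representations.

\subsection{Acknowledgements and earlier work}

Theorem \ref{center} is due to Campbell, who credits Mitya Boyarchenko with the conjecture and with many of the ideas in \cite{Cam}. Its abelian prototype is Rodier's description of smooth representations as sheaves \cite{Rod}, and it is analogous to the Dauns--Hofmann theorem for $C^*$-algebras \cite{DH}.

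Campbell's proof is the only earlier one known to us. It passes through stalk functors and their exactness \cite[1.5--1.7]{Cam}, exact restriction functors to closed subsets \cite[1.8]{Cam}, and an equivalence with modules over a Hecke algebra which comes from the theory of types \cite[1.9]{Cam}. It also needs types of multiplicity one \cite[3.2]{Cam} and a lemma on shrinking neighborhoods \cite[5.1]{Cam}, which draws on \cite{GK}. None of these steps occurs here.

We do keep three of his preliminary statements, namely Corollaries \ref{separate} and \ref{irreducible} and Proposition \ref{basis} (see Section 4, Lemma 3.1, and Theorem 1.4 of \cite{Cam}), and we prove them in full. The two corollaries, which have separate proofs in \cite{Cam}, both come from Lemma \ref{key}. That lemma is a finite-dimensional refinement of the coinvariants argument in \cite[4.1--4.2]{Cam}, which goes back to Jacquet. Our deduction of Proposition \ref{basis} follows Campbell's. The cyclic representation in Section \ref{constancy} is also a concrete model of one that he uses. The main savings come from Section \ref{existence}, which constructs central elements without decomposing any representation, and from Section \ref{constancy}, which reads off local constancy from a single element of the group algebra.

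\subsection{Basic notions and the main lemma}

We use the terminology of \cite{Cam}. All vector spaces are complex. A representation is \emph{smooth} if all of its vectors have open stabilizers. A smooth representation $\pi$ is \emph{admissible} if $\dim \pi^L < \infty$ for each compact open subgroup $L$.

\begin{definition}
An $\ell_c$-\emph{group} is a Hausdorff, locally compact, totally disconnected group whose compact open subgroups cover it and are directed under inclusion. It is \emph{tame} if every irreducible smooth representation is admissible.
\end{definition}

From now on $G$ is a tame $\ell_c$-group. The motivating example is the group of $\Q_p$-points of a unipotent algebraic group, whose irreducible smooth representations are admissible by \cite{Rod} (see also \cite{vD}).

The letters $K$ and $L$ always denote compact open subgroups of $G$. A statement holds \emph{for large} $K$ if it holds for every $K$ containing some fixed compact open subgroup. By directedness, finitely many such statements hold simultaneously for large $K$. For instance, a given compact subset of $G$ lies in $K$ for large $K$, and a given element of the abstract group algebra $\C[G]$ lies in $\C[K]$ for large $K$.

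We take for granted only the following textbook facts (see \cite{BZ} for background).
\begin{enumerate}
\item[(a)] A smooth representation of $K$ is a direct sum of finite-dimensional irreducible ones, and matrix coefficients of nonisomorphic irreducibles are orthogonal in $L^2(K)$. In particular, an irreducible $\rho$ embeds in a smooth representation of $K$ if and only if it is a quotient of it. We then say that $\rho$ \emph{occurs} there.
\item[(b)] Let $\pi^{\vee}$ be the space of smooth linear forms on a smooth representation $\pi$. Averaging over $L$ identifies $(\pi^{\vee})^L$ with $(\pi^L)^*$. Hence $(\pi^{\vee})^{\vee} = \pi$ if $\pi$ is admissible.
\item[(c)] (Schur's lemma.) An endomorphism of an irreducible admissible $\pi$ is a scalar, since it has an eigenvector in any nonzero $\pi^L$.
\end{enumerate}

\begin{lemma}
\label{key}
Let $M$ and $\pi$ be smooth representations of $G$ with $\pi$ admissible, and let $X \subset M$ be a finite-dimensional subspace. For large $K$, every $K$-morphism $M \to \pi$ agrees on $X$ with some $G$-morphism $M \to \pi$.
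\end{lemma}

Let $\widehat{G}$ be the set of isomorphism classes of irreducible smooth representations of $G$, and fix a representative of each class.

\begin{corollary}
\label{separate}
If $M$ is smooth and $0 \neq m \in M$, then $\psi(m) \neq 0$ for some $\pi \in \widehat{G}$ and some $\psi \in \Hom_G(M,\pi)$.
\end{corollary}

\begin{corollary}
\label{irreducible}
If $\pi \in \widehat{G}$ and $X \subset \pi$ is a nonzero finite-dimensional subspace, then $\C[K]X$ is an irreducible representation of $K$ for large $K$.
\end{corollary}

\subsection{The topology on the dual space}

A \emph{matrix coefficient} of $\pi \in \widehat{G}$ is a function $g \mapsto \langle \xi, gv \rangle$ with $v \in \pi$ and $\xi \in \pi^{\vee}$.

\begin{definition}
Given matrix coefficients $c_1,\dots,c_n$ of $\pi$, a compact set $B \subset G$, and $\epsilon > 0$, let $\mathscr{U}(c_1,\dots,c_n;B,\epsilon)$ be the set of $\sigma \in \widehat{G}$ having matrix coefficients $c_1',\dots,c_n'$ with $|c_j - c_j'| < \epsilon$ on $B$ for all $j$. These sets are the basic neighborhoods of $\pi$ in the \emph{Fell topology}.
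\end{definition}

For an irreducible smooth representation $\rho$ of $K$, let $\mathscr{V}(K,\rho)$ be the set of $\sigma \in \widehat{G}$ in which $\rho$ occurs.

\begin{proposition}
\label{basis}
Each $\mathscr{V}(K,\rho)$ is open. If $\pi \in \widehat{G}$ and $0 \neq v \in \pi$, then any given neighborhood of $\pi$ contains $\mathscr{V}(K,\C[K]v)$ for large $K$.
\end{proposition}

\subsection{The Bernstein center}

\begin{definition}
The \emph{support} $\Supp M \subset \widehat{G}$ of a smooth representation $M$ is the set of its irreducible quotients. For $W \subset \widehat{G}$, the smooth representations with support in $W$ form a full subcategory $\mathcal{R}(G)_W$. Its \emph{Bernstein center} $\mathscr{Z}_W(G)$ is the algebra of natural endomorphisms $z = (z_M)$ of its identity functor.
\end{definition}

By Schur's lemma, $z \in \mathscr{Z}_W(G)$ acts on each $\pi \in W$ by a scalar $z(\pi)$. This defines a homomorphism from $\mathscr{Z}_W(G)$ to the algebra $\Fun(W)$ of all functions $W \to \C$. Let $C^{\infty}(W)$ be the subalgebra of locally constant functions. The following statement combines Proposition 1.11 and Theorem 1.12 of \cite{Cam}.

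\begin{theorem}[Campbell]
\label{center}
For every tame $\ell_c$-group $G$ and every locally closed $W \subset \widehat{G}$, the homomorphism $\mathscr{Z}_W(G) \to \Fun(W)$ is an isomorphism onto $C^{\infty}(W)$.
\end{theorem}

Local closedness enters the proof at just one point. It can be dropped when $G$ is \emph{countable at infinity}, that is, a countable union of compact sets. We have not seen this extension elsewhere.

\begin{theorem}
\label{arbitrary}
Let $G$ be a tame $\ell_c$-group which is countable at infinity, for example a $p$-adic unipotent group. Then $\mathscr{Z}_W(G) \to \Fun(W)$ is an isomorphism onto $C^{\infty}(W)$ for every subset $W \subset \widehat{G}$.
\end{theorem}

The appendix shows that the two hypotheses cannot be dropped at the same time.

\section{The proof of Lemma \ref{key} and its corollaries}

\begin{proof}[Proof of Lemma \ref{key}]
Choose $L$ with $X \subset M^L$. Put $T = M \otimes \pi^{\vee}$, and consider its finite-dimensional subspace $F = X \otimes (\pi^{\vee})^L$. For a subgroup $H \subset G$, let $T(H)$ be the span of the vectors $ht - t$ with $h \in H$ and $t \in T$. Since $T(G)$ is the directed union of the spaces $T(K)$, for large $K$ we have $L \subset K$ and
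\[ F \cap T(G) \subset T(K). \]

Fix such a $K$ and a $K$-morphism $\varphi : M \to \pi$. The linear form $b(m \otimes \xi) = \langle \xi, \varphi(m) \rangle$ on $T$ vanishes on $T(K)$, hence on $F \cap T(G)$. So there is a linear form on $T$ which equals $b$ on $F$ and vanishes on $T(G)$. This form is a $G$-invariant pairing of $M$ with $\pi^{\vee}$, or equivalently a $G$-morphism $\psi : M \to (\pi^{\vee})^{\vee} = \pi$. For $x \in X$, the vector $\varphi(x) - \psi(x)$ lies in $\pi^L$ and is killed by $(\pi^{\vee})^L = (\pi^L)^*$, so it is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{separate}]
By Zorn's lemma the cyclic representation $\C[G]m$ has an irreducible quotient $\pi$, and the image of $m$ in $\pi$ is nonzero. By (a), for any $K$ the quotient map extends to a $K$-morphism $M \to \pi$. Now apply the lemma with $X = \C m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irreducible}]
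Let $K$ be as in the lemma, with $M = \pi$, and write $\pi$ as a direct sum of irreducible representations of $K$. The projection $p : \pi \to \pi$ onto some summand $\rho$ is nonzero on $X$. By the lemma and (c), $p$ acts on $X$ as a nonzero scalar. Thus $X \subset \rho$, and so $\C[K]X = \rho$.
\end{proof}

\section{The proof of Proposition \ref{basis}}

\begin{proof}
Let $\pi \in \mathscr{V}(K,\rho)$. A nonzero vector in a copy of $\rho$ gives a matrix coefficient $c$ of $\pi$ whose restriction to $K$ is a nonzero matrix coefficient of $\rho$. If $\sigma \notin \mathscr{V}(K,\rho)$, then by (a) every matrix coefficient $c'$ of $\sigma$ is orthogonal to $c$ in $L^2(K)$. Giving $K$ volume $1$, we get
\[ \max_K |c - c'| \geq \| c - c' \|_{L^2(K)} \geq \| c \|_{L^2(K)} > 0. \]
Hence $\mathscr{U}(c;K,\| c \|_{L^2(K)}) \subset \mathscr{V}(K,\rho)$, which proves that $\mathscr{V}(K,\rho)$ is open.

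For the second assertion, take a neighborhood $\mathscr{U} = \mathscr{U}(c_1,\dots,c_n;B,\epsilon)$ of $\pi$, where $c_j(g) = \langle \xi_j, gv_j \rangle$, and apply Corollary \ref{irreducible} to the span of $v,v_1,\dots,v_n$. For large $K$ we find that $B \subset K$ and that $\rho = \C[K]v$ is irreducible and contains every $v_j$. Given $\sigma \in \mathscr{V}(K,\rho)$, choose $K$-morphisms $\iota : \rho \to \sigma$ and $r : \sigma \to \rho$ with $r \circ \iota = \mathrm{id}$. The forms $\xi_j \circ r$ are smooth, and $\langle \xi_j \circ r, k\,\iota(v_j) \rangle = c_j(k)$ for all $k \in K$. Therefore $\sigma \in \mathscr{U}$.
\end{proof}

\section{The proof of Theorem \ref{center}}

In the first two steps $W$ is any subset of $\widehat{G}$.

\subsection{Injectivity}
\label{injectivity}

Let $z \in \mathscr{Z}_W(G)$ and $M \in \mathcal{R}(G)_W$. By Corollary \ref{separate}, the $G$-morphisms $\psi : M \to \sigma$ with $\sigma \in W$ separate the vectors of $M$. Naturality gives $\psi \circ z_M = z(\sigma)\psi$ for each of them, so the scalars $z(\sigma)$ determine $z_M$.

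\subsection{Locally constant functions are central}
\label{existence}

Let $f \in C^{\infty}(W)$ and $M \in \mathcal{R}(G)_W$. The morphisms just mentioned identify $M$ with a $G$-stable subspace of
\[ P = \prod_{\sigma \in W} \ \prod_{\psi \in \Hom_G(M,\sigma)} \sigma. \]
Let $D$ be the $G$-endomorphism of $P$ which multiplies each factor $\sigma$ by $f(\sigma)$. We claim that $D$ preserves $M$, in other words that the subrepresentation $N = \{ m \in M \mid Dm \in M \}$ is all of $M$.

If not, then by Corollary \ref{separate} the representation $M/N$ has an irreducible quotient $\pi$, necessarily in $W$. By Proposition \ref{basis} we may choose $\mathscr{V}(K,\rho) \ni \pi$ so that $f$ is constant on $W \cap \mathscr{V}(K,\rho)$. Any copy of $\rho$ in $M$ projects to zero in the factors $\sigma \notin \mathscr{V}(K,\rho)$. So $D$ acts on it by the scalar $f(\pi)$, and it lies in $N$. By (a) it follows that $\rho$ does not occur in $M/N$. This is absurd, since $\rho$ occurs in $\pi$.

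We may therefore define $z_M = D|_M$. By construction,
\[ \psi \circ z_M = f(\sigma)\psi \qquad \text{for all } \sigma \in W, \ \psi \in \Hom_G(M,\sigma). \]
If $u : M \to M'$ is a morphism in $\mathcal{R}(G)_W$, then $\psi u z_M = f(\sigma) \psi u = \psi z_{M'} u$ for every $\psi : M' \to \sigma$ with $\sigma \in W$, whence $u z_M = z_{M'} u$. So $z \in \mathscr{Z}_W(G)$. Taking $M = \sigma$ and $\psi = \mathrm{id}$ gives $z(\sigma) = f(\sigma)$.

\subsection{Central elements are locally constant}
\label{constancy}

Now suppose that $W$ is locally closed, that is, open in $\overline{W}$. Let $z \in \mathscr{Z}_W(G)$, $\pi \in W$, and $0 \neq v \in \pi$. By Corollary \ref{irreducible} and Proposition \ref{basis}, there is a $K$ for which $\rho = \C[K]v$ is irreducible and $\mathscr{V}(K,\rho) \cap \overline{W} \subset W$. Put
\[ x = \big( \iota(v) \big)_{\sigma,\iota} \ \in \ \prod_{\sigma \in W} \ \prod_{\iota \in \Hom_K(\rho,\sigma)} \sigma, \qquad M = \C[G]x. \]
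The stabilizer of $v$ in $K$ fixes $x$, so $M$ is smooth.

Let us check that any $\tau \in \Supp M$ lies in $W$. Since $M$ is generated by $\C[K]x \cong \rho$, we have $\tau \in \mathscr{V}(K,\rho)$. If $\mathscr{V}(K',\rho')$ is any basic neighborhood of $\tau$, then $\rho'$ occurs in $M$ by (a), and hence in one of the factors $\sigma \in W$. So every neighborhood of $\tau$ meets $W$, and $\tau \in \mathscr{V}(K,\rho) \cap \overline{W} \subset W$.

Thus $z_M$ is defined, and $z_M x = ax$ for some $a \in \C[G]$. Naturality with respect to the coordinate projections gives
\begin{equation}
\label{eigen}
a\,\iota(v) = z(\sigma)\,\iota(v) \qquad \text{for all } \sigma \in W, \ \iota \in \Hom_K(\rho,\sigma).
\end{equation}
In particular $av = z(\pi)v$. Choose $L \supset K$ so large that $a \in \C[L]$ and $\C[L]v$ is irreducible. For any $\sigma$ in the neighborhood $W \cap \mathscr{V}(L,\C[L]v)$ of $\pi$, there is an $L$-embedding $\iota : \C[L]v \to \sigma$. Applying \eqref{eigen} to its restriction to $\rho$, we obtain
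\[ z(\sigma)\,\iota(v) = a\,\iota(v) = \iota(av) = z(\pi)\,\iota(v). \]
Hence $z(\sigma) = z(\pi)$, and Theorem \ref{center} is proved. \qed

\section{The proof of Theorem \ref{arbitrary}}

\begin{proof}
In view of Sections \ref{injectivity} and \ref{existence}, it remains to show that each $z \in \mathscr{Z}_W(G)$ is constant near each $\pi \in W$. Fix $0 \neq v \in \pi$. Since $G$ is countable at infinity, it is the union of compact open subgroups $K_1 \subset K_2 \subset \cdots$. Every compact subgroup lies in some $K_n$, so after discarding finitely many terms we may assume that all the $\C[K_n]v$ are irreducible.

Suppose that $z$ is not constant near $\pi$. Since $\mathscr{V}(K_n,\C[K_n]v)$ is open, for each $n$ there exist $\sigma_n \in W$ with $z(\sigma_n) \neq z(\pi)$ and a $K_n$-embedding $\iota_n : \C[K_n]v \to \sigma_n$. Put
\[ x = \big( v, \iota_1(v), \iota_2(v), \dots \big) \in \pi \times \prod_{n \geq 1} \sigma_n, \qquad M = \C[G]x. \]
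The stabilizer of $v$ in $K_1$ fixes $x$, so $M$ is smooth. Let $N$ be the kernel of the first projection $M \to \pi$. If $a \in \C[G]$ and $av = 0$, then $a\,\iota_n(v) = \iota_n(av) = 0$ as soon as $a \in \C[K_n]$. Consequently
\[ N \subset \bigoplus_{n \geq 1} \sigma_n. \]
This direct sum is semisimple, so every irreducible quotient of $N$ is one of the $\sigma_n$. An irreducible quotient of $M$ is a quotient either of $N$ or of $M/N \cong \pi$. Hence $\Supp M \subset W$, and $z_M$ is defined.

By naturality, $z_M x - z(\pi)x$ lies in $N$, and its coordinate in $\sigma_n$ is $(z(\sigma_n) - z(\pi))\,\iota_n(v)$. All of these coordinates are nonzero, which is impossible for an element of the direct sum.
\end{proof}

\appendix

\section{An abelian example}

We exhibit a tame $\ell_c$-group $G$ and a subset $W \subset \widehat{G}$ for which $\mathscr{Z}_W(G)$ is larger than $C^{\infty}(W)$.

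Let $\omega_1$ be the first uncountable ordinal, and let $G = \bigoplus_{\beta < \omega_1} \Z/2\Z$ be discrete, with standard generators $g_{\beta}$. Each $g_{\beta}$ is a central involution, so the irreducible representations are characters and $G$ is a tame $\ell_c$-group. By Proposition \ref{basis}, the topology on $\widehat{G}$ is that of pointwise convergence. For $\alpha < \omega_1$, define $\chi_{\alpha}(g_{\beta})$ to be $1$ if $\beta < \alpha$ and $-1$ otherwise, and put
\[ W = \{ 1 \} \cup \{ \chi_{\alpha} \mid \alpha < \omega_1 \text{ is a successor ordinal} \}. \]
The trivial character is not isolated in $W$, so $C^{\infty}(W) \neq \Fun(W)$.

Every subset of $W$ which is closed in $\widehat{G}$ is finite. Indeed, an infinite subset contains a sequence $\chi_{\alpha_n}$ with $\alpha_1 < \alpha_2 < \cdots$, and this sequence converges to $\chi_{\sup \alpha_n} \notin W$.

Now let $M \in \mathcal{R}(G)_W$ and $m \in M$. The set $Z = \Supp \C[G]m$ consists of the characters which kill the annihilator of $m$ in $\C[G]$, so it is closed. The proof of Corollary \ref{separate} shows that $Z \subset \Supp M \subset W$. Thus $Z$ is finite, and by the same corollary $\C[G]m$ embeds in $\bigoplus_{\chi \in Z} \chi$. Every object of $\mathcal{R}(G)_W$ is therefore the direct sum of its eigenspaces. Any function on $W$ acts naturally by scaling these eigenspaces, so $\mathscr{Z}_W(G) \cong \Fun(W)$.

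\end{document}
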